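\documentclass[preprint]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\p{\partial}
\newcommand{\Hso}{H_g^{so(N)}(W)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\boldsymbol{\nabla}}

\begin{document}

\title{Dunkl angular momenta algebra from the crossing relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Hakobyan found the defining relations, a Poincar\'e--Birkhoff--Witt (PBW) basis and the centre of the algebra generated by the Dunkl angular momenta and a finite real reflection group. We give a short proof of these results for all reflection groups and all coupling constants. The main simplification is that one of the two families of defining relations is redundant: each commutation relation is a linear combination of four crossing relations. We also obtain the formula for the angular Calogero--Moser Hamiltonian by a single multiplication, and we determine the centre without the fundamental theorems of invariant theory. The only theorem we quote is the commutativity of the Dunkl operators.
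\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal R\subset\R^N$ be a Coxeter root system with a positive half $\mathcal R_+$, and let $W$ be the group generated by its reflections $s_\alpha$. Dunkl proved in \cite{dunkl} that for every $W$-invariant function $g\colon\mathcal R\to\C$ the operators
\begin{equation}
\label{Dunkl}
\mathcal D_i=\p_i+\sum_{\alpha\in\mathcal R_+}\frac{g_\alpha\alpha_i}{(\alpha,x)}(1-s_\alpha),
\qquad 1\le i\le N,
\end{equation}
commute with each other. They produce the quantum integrals of the Calogero--Moser system \cite{Heckman} and underlie the rational Cherednik algebra \cite{EG}.

Feigin and Hakobyan \cite{FH} studied the algebra $\Hso$ generated by $W$ and the angular momenta $x_i\mathcal D_j-x_j\mathcal D_i$. Their main result has two parts, which are Theorems 4 and 5 of \cite{FH} for the symmetric group $W=\mathcal S_N$. First, the algebra is defined by two families of quadratic relations, the commutation relations (see also \cite{kuznetsov}) and the crossing relations, and it has a basis of non-crossing monomials. Second, its centre consists of the polynomials in the angular Calogero--Moser Hamiltonian $H_\Omega$.

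Both parts are also stated in \cite{FH} for general $W$, where the second one needs two known corrections. If $-\mathrm{Id}\in W$, then this element is central too; this was noted in \cite{FH2}, and a proof of the corrected statement was given in \cite{CM}. The case $N=2$ is exceptional and was worked out in \cite{BFH}.

The first part has been revisited several times. De Bie, Oste and Van der Jeugt \cite{DOV} verified the two families of relations in an abstract setting. Their derivation of the crossing relations is very short, whereas the commutation relations take a separate and longer expansion. Bellamy, Feigin and Hird \cite{BFH} reproved the presentation, deducing both families from the relations of a larger algebra of $gl(N)$ type. A detailed diagrammatic proof in the undeformed case is contained in \cite{CMO}.

In this paper we prove both parts for every $W$ and $g$, including the corrections. The proof is simpler than the earlier ones in three places.
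\begin{enumerate}
\item No commutator of two angular momentum operators has to be computed. The commutation relations follow formally from the crossing relations (Proposition~\ref{redundant}), so the latter alone define the algebra. It was observed in \cite{FH} that crossing relations with a repeated index are trivial or are commutation relations. To our knowledge, the redundancy of the whole family has not been noticed.
\item The formula for $H_\Omega$ comes from multiplying two differently ordered expressions for the same generator (Proposition~\ref{casimir}). This replaces the reordering calculations of \cite{FH,CM}.
\item The centre is found by rotating a pair of vectors into a coordinate plane. This replaces the appeal to Weyl's invariant theory in \cite{FH,CM}.
\end{enumerate}

The other ingredients are known, and we include their proofs so that the argument is complete. The derivation of the crossing relations is that of \cite{DOV}. The passage to highest symbols, both for the basis and for the centre, follows \cite{FH}. The non-crossing basis for commuting variables goes back to Rumer, Teller and Weyl \cite{RTW}; uncrossing arcs by decreasing a measure of their length (cf.\ \cite{HMSV}) and comparing leading monomials are standard techniques.

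\section{The angular Hamiltonian}
\label{sec:angular}

We assume that $N\ge2$, since otherwise there are no angular momenta. The root system is non-empty, but it may be reducible and need not span $\R^N$. The group $\mathcal S_N$ corresponds to $\mathcal R_+=\{e_i-e_j:i<j\}$, where $e_1,\dots,e_N$ is the standard basis.

We work in the algebra of operators
\begin{equation}
\label{expansion}
B=\sum_{w\in W}B_w\,w,
\end{equation}
where the $B_w$ are differential operators with rational coefficients. The $B_w$ are determined by $B$, because a polynomial can have arbitrary finite jets at the points of a generic $W$-orbit. We write $w(B)=wBw^{-1}$.

As in \cite{FH}, we use the Dunkl operators in the form
\begin{equation}
\label{nabla}
\nabla_i=\p_i-\sum_{\alpha\in\mathcal R_+}\frac{g_\alpha\alpha_i}{(\alpha,x)}s_\alpha .
\end{equation}
The form $\sum g_\alpha\,d\log(\alpha,x)$ is closed and $W$-invariant. Hence the substitution $\p_i\mapsto\p_i-\sum g_\alpha\alpha_i/(\alpha,x)$ defines an automorphism which fixes functions and $W$. It sends $\mathcal D_i$ to $\nabla_i$. Thus the $\nabla_i$ commute, and the two choices lead to isomorphic algebras.

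Under conjugation by $W$, both $\bx=(x_i)$ and $\bn=(\nabla_i)$ transform as vectors. Since $[x_j,s_\alpha]=\frac{2\alpha_j(\alpha,x)}{(\alpha,\alpha)}s_\alpha$, we have
\begin{equation}
\label{Sij}
S_{ij}:=[\nabla_i,x_j]=\delta_{ij}+\sum_{\alpha\in\mathcal R_+}\frac{2g_\alpha\alpha_i\alpha_j}{(\alpha,\alpha)}s_\alpha=S_{ji}.
\end{equation}
By this symmetry, the Dunkl angular momenta can be written in two ways:
\begin{equation}
\label{M}
M_{ij}:=x_i\nabla_j-x_j\nabla_i=\nabla_jx_i-\nabla_ix_j .
\end{equation}

Put $r^2=\bx^2$ and
\[
E=\sum_ix_i\p_i=r\p_r,\qquad
S=-\sum_{\alpha\in\mathcal R_+}g_\alpha s_\alpha,\qquad
\mathbf M^2=\sum_{i<j}M_{ij}^2 .
\]
The angular Hamiltonian $H_\Omega$ is defined by $-\frac12\bn^2=-\frac12\p_r^2-\frac{N-1}{2r}\p_r+r^{-2}H_\Omega$, that is, by
\begin{equation}
\label{Hdef}
-2H_\Omega=\bx^2\bn^2-E(E+N-2).
\end{equation}

\begin{prop}[\cite{FH}]
\label{casimir}
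The operator $H_\Omega$ commutes with $W$ and with all $M_{ij}$, and
\begin{equation}
\label{HM}
-2H_\Omega=\mathbf M^2-S(S-N+2).
\end{equation}
\end{prop}

\begin{proof}
The reflection $s_\alpha$ anticommutes with $(\alpha,\bn)$ and with $(\alpha,x)$. Therefore \eqref{Sij} gives
\begin{equation}
\label{squares}
[\bn^2,x_i]=\sum_j(\nabla_jS_{ij}+S_{ij}\nabla_j)=2\nabla_i,
\qquad
[\nabla_i,\bx^2]=\sum_j(x_jS_{ij}+S_{ij}x_j)=2x_i .
\end{equation}
Hence $[\bn^2,M_{ij}]=2[\nabla_i,\nabla_j]=0$ and $[M_{ij},\bx^2]=2[x_i,x_j]=0$. Also $[E,M_{ij}]=0$, as $M_{ij}$ is homogeneous of degree zero. The operators $\bx^2$, $\bn^2$, $E$ are $W$-invariant, so the first claim follows from \eqref{Hdef}.

In $\mathbf M^2$ we take the first expression \eqref{M} for the left factor and the second one for the right factor:
\[
\mathbf M^2=\sum_{i,j}x_i\nabla_j(\nabla_jx_i-\nabla_ix_j)
=\sum_ix_i\bn^2x_i-(\bx\cdot\bn)(\bn\cdot\bx)
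=\bx^2\bn^2-(\bx\cdot\bn)(\bn\cdot\bx-2).
\]
The last step uses \eqref{squares}. By \eqref{nabla} and \eqref{Sij} we have $\bx\cdot\bn=E+S$ and $\bn\cdot\bx=E+N-S$. As $E$ commutes with $S$, the last product equals $E(E+N-2)-S(S-N+2)$, which proves \eqref{HM}.
\end{proof}

\section{Relations between Dunkl angular momenta}
\label{sec:relations}

Let $\Hso$ be the algebra generated by the operators $M_{ij}$ and by $W$. The two families of relations in \cite{FH} are the crossing relations
\begin{equation}
\label{cross}
M_{ij}M_{kl}+M_{jk}M_{il}+M_{ki}M_{jl}=M_{ij}S_{kl}+M_{jk}S_{il}+M_{ki}S_{jl}
\end{equation}
and the commutation relations
\begin{equation}
\label{comm}
[M_{ij},M_{kl}]=M_{il}S_{jk}+M_{jk}S_{il}-M_{ik}S_{jl}-M_{jl}S_{ik},
\end{equation}
where $1\le i,j,k,l\le N$. With the notation
\[
L_{kl}=M_{kl}-S_{kl},\qquad
R_{ijkl}=M_{ij}L_{kl}+M_{jk}L_{il}+M_{ki}L_{jl},
\]
the relation \eqref{cross} reads $R_{ijkl}=0$.

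\begin{prop}[\cite{FH,DOV}]
\label{crossprop}
The operators \eqref{M} satisfy \eqref{cross}.
\end{prop}

\begin{proof}
By \eqref{Sij} we have $L_{kl}=x_k\nabla_l-\nabla_kx_l$, so
\[
R_{ijkl}=(M_{ij}x_k+M_{jk}x_i+M_{ki}x_j)\nabla_l-(M_{ij}\nabla_k+M_{jk}\nabla_i+M_{ki}\nabla_j)x_l .
\]
The first bracket vanishes by the second expression \eqref{M}, since the coordinates commute. The second bracket vanishes by the first expression, since the Dunkl operators commute.
\end{proof}

Now let $V=\C^N$, and let $\mathcal T=T(\Lambda^2V)\mathop{\#}\C W$ be the smash product of the tensor algebra with the group algebra, so that $w\,(\xi\wedge\eta)=(w\xi\wedge w\eta)\,w$. The map $e_i\wedge e_j\mapsto M_{ij}$, $w\mapsto w$ extends to a surjective homomorphism $\mathcal T\to\Hso$. We denote $e_i\wedge e_j\in\mathcal T$ by $M_{ij}$ as well. Since $S_{ij}\in\C W$, the elements $L_{kl}$ and $R_{ijkl}$ are defined in $\mathcal T$.

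\begin{prop}
\label{redundant}
In any quotient of $\mathcal T$, the relations \eqref{cross} imply the relations \eqref{comm}.
\end{prop}

\begin{proof}
Using only $M_{ji}=-M_{ij}$, we write
\begin{align*}
R_{ijkl}&=\phantom{-}M_{ij}L_{kl}+M_{jk}L_{il}-M_{ik}L_{jl},\\
-R_{ijlk}&=-M_{ij}L_{lk}+M_{il}L_{jk}-M_{jl}L_{ik},\\
-R_{klij}&=-M_{kl}L_{ij}+M_{il}L_{kj}-M_{ik}L_{lj},\\
R_{klji}&=\phantom{-}M_{kl}L_{ji}+M_{jk}L_{li}-M_{jl}L_{ki}.
\end{align*}
The symmetry $S_{ab}=S_{ba}$ gives $L_{ab}-L_{ba}=2M_{ab}$ and $L_{ab}+L_{ba}=-2S_{ab}$. Hence the four lines add up to
\[
2\bigl([M_{ij},M_{kl}]-M_{il}S_{jk}-M_{jk}S_{il}+M_{ik}S_{jl}+M_{jl}S_{ik}\bigr).\qedhere
\]
\end{proof}

\section{Non-crossing basis and PBW property}
\label{sec:basis}

By a monomial of degree $d\ge0$ we mean a product
\begin{equation}
\label{monom}
M_{i_1j_1}\cdots M_{i_dj_d}\,w,\qquad i_s<j_s,\quad w\in W .
\end{equation}
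The pairs $(i_s,j_s)$, which may repeat, are called its arcs. Two arcs cross if they have the form $(i,k)$, $(j,l)$ with $i<j<k<l$. A monomial is \emph{non-crossing} if no two of its arcs cross and the arcs are listed in non-decreasing lexicographic order. These are exactly the basis monomials of \cite{FH}.

We first consider the polynomials $m_{ij}=x_ip_j-x_jp_i$ in commuting variables.

\begin{lemma}[\cite{RTW}]
\label{classical}
The products $\prod_sm_{i_sj_s}$, taken over all multisets of pairwise non-crossing arcs, are linearly independent.
\end{lemma}

\begin{proof}
In the lexicographic order with $x_1>\dots>x_N>p_1>\dots>p_N$, such a product has the leading term $\prod_sx_{i_s}p_{j_s}$. This term records the multisets of left ends and of right ends. It suffices to show that they determine the arcs.

Let $i$ be the largest left end, and let $j$ be the smallest right end greater than $i$. Then $(i,j)$ is an arc. Indeed, otherwise there would be arcs $(i',j)$ and $(i,j')$ with $i'<i<j<j'$, and these cross. Remove the arc $(i,j)$ and repeat.
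\end{proof}

The order of an operator \eqref{expansion} is the largest order of its coefficients $B_w$. If $B$ has order $d$, its \emph{symbol} is $\sum_wb_w(x,p)\,w$, where $b_w$ is the part of $B_w$ of order exactly $d$, with $\p_i$ replaced by $p_i$. By \eqref{nabla},
\begin{equation}
\label{split}
M_{ij}=M^0_{ij}+\sum_{\alpha\in\mathcal R_+}f_\alpha s_\alpha,
\qquad M^0_{ij}=x_i\p_j-x_j\p_i,
\end{equation}
where the $f_\alpha$ are rational functions depending on $i,j$. Thus the operator \eqref{monom} has order $d$ and symbol $m_{i_1j_1}\cdots m_{i_dj_d}\,w$.

\begin{thm}
\label{basis}
For every $W$ and $g$, the algebra $\Hso$ is the quotient of $T(\Lambda^2V)\mathop{\#}\C W$ by the relations \eqref{cross}, or equivalently by \eqref{cross} and \eqref{comm}. The non-crossing monomials form its basis. It is of PBW type: its associated graded algebra with respect to the degree is defined by the quadratic parts of the relations.
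\end{thm}

\begin{proof}
Let $\mathcal A$ be the quotient of $\mathcal T$ by \eqref{cross}. It maps onto $\Hso$ by Proposition~\ref{crossprop}, and \eqref{comm} holds in it by Proposition~\ref{redundant}. Let $F_d\subset\mathcal A$ be the span of the monomials of degree at most $d$, with $F_{-1}=0$. Moving group elements to the right shows that $F_dF_e\subset F_{d+e}$ and $\mathcal A=\bigcup F_d$.

The right-hand sides of \eqref{cross} and \eqref{comm} lie in $F_1$. So, modulo $F_{d-1}$, we may permute the factors $M_{i_sj_s}$ of a monomial of degree $d$, and we may replace a crossing pair by the rule
\[
M_{ik}M_{jl}\ \longrightarrow\ M_{ij}M_{kl}+M_{jk}M_{il},\qquad i<j<k<l .
\]
Call the positive integer $\prod_s(j_s-i_s)$ the weight of the monomial \eqref{monom}. Both new monomials have smaller weight than the old one, because
\[
(k-i)(l-j)=(j-i)(l-k)+(k-j)(l-i).
\]
By induction on the degree, and for a fixed degree on the weight, $F_d$ is spanned by the non-crossing monomials of degree at most $d$.

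Take a non-trivial linear combination of non-crossing monomials. By Lemma~\ref{classical}, the symbols of its terms of highest degree do not cancel, so its image in $\Hso$ is non-zero. Hence $\mathcal A\to\Hso$ is an isomorphism, and the non-crossing monomials form a basis.

Finally, let $\mathcal A^0$ be defined like $\mathcal A$, with all $S_{ij}$ replaced by zero. Proposition~\ref{redundant} and the spanning argument apply to $\mathcal A^0$ unchanged. The natural map $\mathcal A^0\to\bigoplus_dF_d/F_{d-1}$ takes the spanning family of non-crossing monomials to a basis, so it is an isomorphism.
\end{proof}

\section{The centre}
\label{sec:centre}

Let $Z$ be the centre of $\Hso$, and put $K=W\cap\{\pm\mathrm{Id}\}$. The group $K$ is central in $W$ and acts trivially on $\Lambda^2V$, so $K\subset Z$. By Proposition~\ref{casimir} we also have $H_\Omega\in Z$. The symbol of $-2H_\Omega$ is the rotation-invariant polynomial
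\[
\mathbf m^2=\sum_{i<j}m_{ij}^2=(x,x)(p,p)-(x,p)^2 .
\]

\begin{thm}
\label{centre}
Let $N\ge3$. For every $W$ and $g$, the elements $H_\Omega^n\,w$ with $n\ge0$, $w\in K$ form a basis of $Z$. For $W=\mathcal S_N$ one has $Z=\C[H_\Omega]$, and this holds for $N=2$ as well.
\end{thm}

\begin{proof}
The case $N=2$ is treated in Section~\ref{sec:example}, so let $N\ge3$. The group $K$ is trivial for $\mathcal S_N$, hence only the first claim needs a proof. The listed elements are linearly independent, as their symbols are.

Let $B\in Z$ be non-zero, of order $d$ and with symbol $\sum b_ww$. By Theorem~\ref{basis} and Lemma~\ref{classical}, each $b_w$ is a homogeneous polynomial of degree $d$ in the $m_{ij}$. We substitute \eqref{split} into $BM_{ij}=M_{ij}B$ and compare the coefficients of $w$:
\begin{equation}
\label{coefficient}
B_w\,w(M^0_{ij})-M^0_{ij}B_w
=\sum_{\alpha\in\mathcal R_+}\Bigl(f_\alpha\,s_\alpha(B_{s_\alpha w})-B_{ws_\alpha}\,(ws_\alpha)(f_\alpha)\Bigr).
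\end{equation}

The right-hand side has order at most $d$, so the terms of order $d+1$ give $b_w\,(w(m_{ij})-m_{ij})=0$ for all $i,j$. If $b_w\ne0$, then $w$ fixes all bivectors and therefore preserves all two-dimensional subspaces. Every line is the intersection of two such subspaces, so $w$ is a scalar. Thus $b_w=0$ for $w\notin K$.

Let $w\in K$. Then $ws_\alpha=s_\alpha w\notin K$, so the right-hand side of \eqref{coefficient} has order less than $d$. The left-hand side is $[B_w,M^0_{ij}]$, and its terms of order $d$ give
\[
(x_i\p_{x_j}-x_j\p_{x_i}+p_i\p_{p_j}-p_j\p_{p_i})\,b_w=0 .
\]
These vector fields generate the action of the connected group $SO(N)$ on pairs $x,p\in\R^N$. Hence $b_w$ is invariant under this action.

Every pair $x,p$ can be rotated into the plane $\langle e_1,e_2\rangle$, so an invariant polynomial is determined by its values on the pairs in this plane. On such pairs all $m_{ij}$ with $i<j$ vanish, except for $m_{12}$. So there $b_w=c_wm_{12}^d$ for some $c_w\in\C$, and not all $c_w$ are zero. The rotation $\mathrm{diag}(1,-1,-1,1,\dots,1)$ preserves the plane and changes the sign of $m_{12}$, so $d$ is even. The invariant polynomials $b_w$ and $c_w(\mathbf m^2)^{d/2}$ agree on the pairs in the plane, hence they are equal.

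Consequently the central element $B-\sum_{w\in K}c_w(-2H_\Omega)^{d/2}w$ is zero or has order less than $d$. Induction on $d$ completes the proof.
\end{proof}

\section{Example: the case of $so(2)$}
\label{sec:example}

For $N=2$ there is one angular momentum $M=M_{12}$, and $wM=\det(w)Mw$. By Theorem~\ref{basis}, each element of the algebra is uniquely written as $B=\sum_wq_w(M)\,w$ with polynomials $q_w$. It commutes with $M$ exactly when $q_w=0$ for all reflections $w$, and then it also commutes with the rotations in $W$. Conjugation by a reflection changes the sign of $M$ and inverts each rotation. Therefore (cf.\ \cite[Section 5]{BFH})
\[
Z=\Bigl\{\,\sum_{\det w=1}q_w(M)\,w\ :\ q_{w^{-1}}(M)=q_w(-M)\Bigr\}.
\]
For $W=\mathcal S_2$ the only rotation is the identity, so $Z=\C[M^2]$. Formula \eqref{HM} becomes $-2H_\Omega=M^2-g^2$. Thus $Z=\C[H_\Omega]$, which is the remaining case of Theorem~\ref{centre}.

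\section{Concluding remarks}

A count explains why one family of relations can be enough. To express all products of two generators through non-crossing monomials, one needs a relation for each unordered pair of distinct arcs and a further one for each crossing pair. The total is
\[
\binom{N(N-1)/2}{2}+\binom N4=N\binom N3,
\]
which is exactly the number of the elements $R_{ijkl}$ with $i<j<k$ and arbitrary $l$.

We also note that Section~\ref{sec:relations} makes no use of the explicit form of $S_{ij}$. The calculations there prove \eqref{cross} and \eqref{comm} for any two commuting families $x_i$ and $\nabla_i$ in a complex associative algebra, provided that the matrix $[\nabla_i,x_j]$ is symmetric.

\end{document}
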